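\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\jq}{\langle q\rangle}
\newcommand{\hpsi}{\widehat{\psi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{\textbf{\large A SHORT PROOF OF GLOBAL EXISTENCE FOR THE\\
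KINETIC HOOKEAN DUMBBELL MODEL\\ IN TWO SPACE DIMENSIONS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barrett and S\"uli proved that the two-dimensional Hookean dumbbell model with centre-of-mass diffusion has global weak solutions for large data, and that their second moments solve the Oldroyd-B model with stress-diffusion. We give a short proof of this theorem, including all of its regularity assertions. The proof rests on one $L^2$ estimate for the probability density, in which the Maxwellian weight is replaced by a polynomial one. This estimate needs only the energy norm of the velocity, so Schaefer's fixed point theorem applies directly to the coupled system. No existence result for the Oldroyd-B model is assumed. The existence part of the argument also covers Lipschitz domains and square-integrable initial velocities.

\medskip\noindent
\textit{Keywords:} Hookean dumbbells, Navier--Stokes--Fokker--Planck system, Oldroyd-B model, macroscopic closure, polynomial weights
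\end{abstract}

\section{Introduction}

This paper gives a simpler proof of the main result of Barrett and S\"uli \cite[Theorem 5.1]{BS18} on the Hookean dumbbell model for a dilute solution of polymers. The solvent fills a bounded Lipschitz domain $\Omega\subset\R^2$. A polymer molecule is represented by two beads joined by a linear spring, with end-to-end vector $q\in D:=\R^2$. The unknowns are the velocity $u(x,t)$, the pressure $p(x,t)$ and the probability density $\psi(x,q,t)$ of $q$, for $t$ in a given interval $[0,T]$. We write
\[
\rho(\psi):=\int_D\psi\dd q,\qquad \sigma(\psi):=\int_D\psi\,qq^{\rm T}\dd q,\qquad
M(q):=\frac{1}{2\pi}\,{\rm e}^{-|q|^2/2},\qquad \hpsi:=\frac{\psi}{M}.
\]
The flow, driven by a body force $f$ and by the Kramers stress, obeys
\begin{equation}\label{NS}
\partial_tu+(u\cdot\nabla_x)u-\nu\Delta_xu+\nabla_xp=f+k\,\nabla_x\cdot\big(\sigma(\psi)-\rho(\psi)I\big),\qquad \nabla_x\cdot u=0,
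\end{equation}
with $u=0$ on $\partial\Omega$ and $u(0)=u_0$. The density obeys the Fokker--Planck equation
\begin{equation}\label{FP}
\partial_t\psi+u\cdot\nabla_x\psi+\nabla_q\cdot\big((\nabla_xu)q\,\psi\big)=\eps\Delta_x\psi+\kappa\,\nabla_q\cdot\big(M\nabla_q\hpsi\big),
\end{equation}
with zero flux on $\partial\Omega\times D$ and at $|q|=\infty$, and with $\psi(0)=\psi_0\ge0$, $\rho(\psi_0)=1$. Here $(\nabla_xu)_{ij}=\partial u_i/\partial x_j$, the constants $\nu,k,\eps$ are positive, and $\kappa:=1/(4\lambda)$, where $\lambda>0$ is the Deborah number. Taking moments of \eqref{FP} shows formally that $\rho(\psi)=1$ and that $\sigma=\sigma(\psi)$ satisfies
\begin{equation}\label{S}
\partial_t\sigma+(u\cdot\nabla_x)\sigma-\eps\Delta_x\sigma=G(u,\sigma):=(\nabla_xu)\sigma+\sigma(\nabla_xu)^{\rm T}+2\kappa(I-\sigma),
\end{equation}
with a homogeneous Neumann condition and initial value $\sigma_0:=\sigma(\psi_0)$.

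\begin{definition}
The Hookean dumbbell model {\rm (P)} consists of \eqref{NS} and \eqref{FP}. The Oldroyd-B model {\rm (Q)} consists of \eqref{NS}, with $\sigma-I$ in place of $\sigma(\psi)-\rho(\psi)I$, and \eqref{S}. Both include the boundary and initial conditions above.
\end{definition}

Let us recall what is known. The entropy inequality for (P) bounds the second moment of $\psi$ but no higher one, and this is not enough to pass to the limit in $\sigma(\psi)$. The difficulty is absent for springs that are superlinear at infinity \cite{BS12}. For linear springs, Barrett and S\"uli \cite{BS18} start from the weak solution of (Q) constructed by Barrett and Boyaval \cite{BB}, and use maximal $L^p$ regularity repeatedly to show that $\nabla_xu\in L^1(0,T;L^\infty(\Omega))$. For this velocity they solve \eqref{FP} by time discretization, two nonlinear cut-offs and Dubinski\u{\i}'s compactness theorem. They then identify $\sigma(\psi)$ with the Oldroyd-B stress by uniqueness. La \cite{La} treated $\Omega=\R^2$, with $u_0\in H^2$ and more general springs, by estimating all moments of $\psi$ and appealing to the theory of the moment problem. The closest later work on bounded domains is by D\k{e}biec and S\"uli \cite{DS}. They use two truncations and a two-level Galerkin scheme to construct solutions with a defect measure, and prove that the defect vanishes when the velocity is sufficiently regular. In two dimensions this yields weak solutions for less regular data than in \cite{BS18}.

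Our starting point is that no regularity of the velocity is needed to control the tails of $\psi$. When \eqref{FP} is tested with $(1+|q|^2)^m\psi$, the stretching term acts only as a potential of size $|\nabla_xu|$, with no growth in $q$. In two dimensions, Ladyzhenskaya's inequality in $x$ absorbs such a potential as soon as it is square-integrable in space and time. The resulting bound, Lemma \ref{lem:key}, controls every moment of $\psi$, its entropy, and the norm of $\sigma(\psi)$ in $L^2(0,T;H^1(\Omega))$. Consequently \eqref{FP} can be solved by one linear truncation and a weak limit, and (P) and (Q) are solved together by a fixed point argument. The coupled system is never approximated. Strong compactness of densities, defect measures and maximal $L^p$ regularity are not used.

The separate ingredients are not new. The use of Ladyzhenskaya's inequality to bound $\sigma$ in $L^2$ comes from the work of Barrett and Boyaval \cite{BB} and Constantin and Kliegl \cite{CK} on (Q); we apply it to $\psi$ itself. The energy balance involving $\tr\sigma$ is used in \cite{CK,La,DS}. A cut-off in $q$ is used in \cite{La}, and the idea of exploiting uniqueness for \eqref{S} is taken from \cite{BS18}. Polynomial weights are customary for kinetic Fokker--Planck equations \cite{Degond} and appear in the local existence theory for dumbbells \cite{Renardy,LZZ}. That an $L^2$ estimate sees a drift only through its divergence is basic to the theory of Fokker--Planck equations with rough coefficients; see \cite{LBL}.

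Section \ref{sec:prelim} contains the weak formulations and the classical results that we use. Section \ref{sec:OB} establishes properties of solutions of (Q), without asserting that any exist. In Section \ref{sec:FP} we solve the Fokker--Planck equation for an arbitrary velocity of finite energy. Section \ref{sec:HD} contains the fixed point argument and ends with the theorem of Barrett and S\"uli, Theorem \ref{thm:BS}. Section \ref{sec:rem} comments on the scope of the method.

\section{Preliminaries}\label{sec:prelim}

Let $\cO:=\Omega\times D$, $\Omega_T:=\Omega\times(0,T)$, $\cO_T:=\cO\times(0,T)$ and $\nabla:=(\nabla_x,\nabla_q)$. We use the same symbols for spaces of scalar, vector and matrix fields, denote the norm of $L^2(\Omega)$ by $\|\cdot\|$, and usually omit the Lebesgue measure from integrals. Let $H$ and $V$ be the closures in $L^2(\Omega)$ and $H^1(\Omega)$, respectively, of the divergence-free fields in $C_0^\infty(\Omega)$, and let
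\[
\cE:=L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega)),\qquad \cU:=L^\infty(0,T;H)\cap L^2(0,T;V).
\]
Ladyzhenskaya's inequality,
\begin{equation}\label{Lad}
\|\eta\|_{L^4(\Omega)}^2\le C\,\|\eta\|\,\|\eta\|_{H^1(\Omega)}\qquad\forall\eta\in H^1(\Omega),
\end{equation}
gives $\cE\hookrightarrow L^4(\Omega_T)$. Hence, for $u\in\cU$,
\begin{equation}\label{a}
a_u:=1+|u|^2+|\nabla_xu|\qquad\mbox{satisfies}\qquad \|a_u\|_{L^2(\Omega_T)}\le C\,(1+\|u\|_{\cU}^2).
\end{equation}
With $\jq:=(1+|q|^2)^{1/2}$ and $m\ge0$ we set
\[
\|\phi\|_m:=\|\jq^m\phi\|_{L^2(\cO)},\qquad
N_m(\phi)^2:=\esssup_{t\in(0,T)}\|\phi(t)\|_m^2+\int_0^T\|\nabla\phi(t)\|_m^2\dd t .
\]
Since $\int_D\jq^{-4}=\pi$, the Cauchy--Schwarz inequality in $q$ gives
\begin{equation}\label{mom}
\Big\|\int_D\jq^r|\phi|\dd q\Big\|\le\sqrt\pi\,\|\phi\|_{r+2}\qquad\forall r\ge0 .
\end{equation}
Applying this to $\phi$ and to $\nabla_x\phi$, we obtain
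\begin{equation}\label{momE}
\|\rho(\phi)\|_{\cE}+\|\sigma(\phi)\|_{\cE}\le C\,N_4(\phi).
\end{equation}
Our standing assumptions on the data are
\begin{equation}\label{data}
u_0\in H,\quad f\in L^2(0,T;H^{-1}(\Omega)),\quad \psi_0\ge0,\quad\rho(\psi_0)=1,\quad\|\psi_0\|_m<\infty\quad\forall m\ge0 .
\end{equation}
In particular, $\sigma_0=\sigma(\psi_0)\in L^2(\Omega)$.

\subsection{Weak formulations}

We say that $u\in\cU$ solves the flow equation with stress $\zeta\in L^2(\Omega_T)$ if
\begin{equation}\label{wNS}
\int_{\Omega_T}\big[-u\cdot\partial_tw+((u\cdot\nabla_x)u)\cdot w+(\nu\nabla_xu+k\zeta):\nabla_xw\big]
=\int_0^T\langle f,w\rangle+\int_\Omega u_0\cdot w(0)
\end{equation}
for all $w\in W^{1,1}(0,T;V)$ with $w(T)=0$.

For $u\in\cU$, $z\in\cE$, $g\in L^{4/3}(\Omega_T)$ and $z_0\in L^2(\Omega)$, we write ``$\cL_uz=g$, $z(0)=z_0$'' if, componentwise,
\[
\int_{\Omega_T}\big[-z\,\partial_t\xi+(u\cdot\nabla_xz)\,\xi+\eps\nabla_xz\cdot\nabla_x\xi\big]=\int_{\Omega_T}g\,\xi+\int_\Omega z_0\,\xi(0)
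\]
for all $\xi\in W^{1,1}(0,T;H^1(\Omega))$ with $\xi(T)=0$. As $u\cdot\nabla_xz\in L^{4/3}(\Omega_T)$, every term is continuous in $\xi$, so it suffices to check this for $\xi\in C^\infty(\overline{\Omega_T})$ with $\xi(T)=0$. For $\sigma\in\cE$ we have $G(u,\sigma)\in L^{4/3}(\Omega_T)$, and the weak form of \eqref{S} is
\begin{equation}\label{wS}
\cL_u\sigma=G(u,\sigma),\qquad\sigma(0)=\sigma_0 .
\end{equation}

Finally, because $M\nabla_q\hpsi=\nabla_q\psi+q\psi$, equation \eqref{FP} is a drift--diffusion equation on $\cO$, with diffusion matrix and drift
\[
\Lambda:=\diag(\eps,\eps,\kappa,\kappa),\qquad b:=\big(u,\,(\nabla_xu-\kappa I)q\big).
\]
Let $\cT$ be the set of functions $\varphi$ such that $\varphi(T)=0$ and $\jq^{-r}\varphi\in W^{1,1}(0,T;W^{1,\infty}(\cO))$ for some $r\ge0$. The weak form of \eqref{FP} is
\begin{equation}\label{wFP}
\int_{\cO_T}\big[-\psi\,\partial_t\varphi+(\Lambda\nabla\psi-b\psi)\cdot\nabla\varphi\big]=\int_{\cO}\psi_0\,\varphi(0)\qquad\forall\varphi\in\cT .
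\end{equation}
Equations \eqref{wNS}, with $\zeta=\sigma$, and \eqref{wS} are the weak formulation of (Q) used in \cite{BS18}. The class $\cT$ is larger than the class of test functions used there for \eqref{FP}.

\subsection{Classical results}

Besides Sobolev and Gagliardo--Nirenberg inequalities, the Aubin--Lions lemma and $H^2$ regularity for the Neumann Laplacian, we use the following facts. None of them concerns polymer models.

\medskip\noindent
\textbf{(A) The Navier--Stokes equations in two dimensions} \cite[Ch.~III, Theorems 3.1, 3.2 and 3.10]{Temam}. For each $\zeta\in L^2(\Omega_T)$, \eqref{wNS} has a unique solution $u\in\cU$. It has $\partial_tu\in L^2(0,T;V')$, and so
\begin{equation}\label{energy}
\frac12\|u(t)\|^2+\nu\int_0^t\|\nabla_xu\|^2=\frac12\|u_0\|^2+\int_0^t\langle f,u\rangle-k\int_0^t\!\!\int_\Omega\zeta:\nabla_xu .
\end{equation}
If $\partial\Omega\in C^2$, $u_0\in V$ and $f+k\nabla_x\cdot\zeta\in L^2(\Omega_T)$, then
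\begin{equation}\label{ustrong}
u\in L^\infty(0,T;V)\cap L^2(0,T;H^2(\Omega))\cap H^1(0,T;H).
\end{equation}
By \eqref{energy}, the map $\zeta\mapsto u$ takes bounded subsets of $L^2(\Omega_T)$ to bounded subsets of $\cU$. It is also continuous, by Gr\"onwall's lemma, since by \eqref{Lad} the difference $v=u_1-u_2$ of two solutions satisfies
\[
\ddt\|v\|^2+\nu\|\nabla_xv\|^2\le C\|\nabla_xu_1\|^2\|v\|^2+C\|\zeta_1-\zeta_2\|^2 .
\]

\noindent
\textbf{(B) J.-L. Lions' theorem} \cite[Theorem 10.9]{Brezis}. Let $\cW:=L^2(0,T;H^1(\cO))\cap H^1(0,T;H^1(\cO)')$. Let $B_t$ be bilinear forms on $H^1(\cO)$, measurable in $t$ and uniformly bounded, with $B_t(\phi,\phi)\ge\alpha\|\phi\|^2_{H^1(\cO)}-C\|\phi\|_0^2$ for some $\alpha>0$. Then, for each initial value in $L^2(\cO)$, there is a unique $y\in\cW$ such that $\langle\partial_ty,\phi\rangle+B_t(y,\phi)=0$ for all $\phi\in H^1(\cO)$ and a.e.\ $t$.

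\medskip\noindent
\textbf{(C) Chain rules.} Let $y\in\cW$, $\omega\in W^{1,\infty}(D)$ and $\Phi\in C^1(\R)$, with $\Phi'$ Lipschitz and $\Phi(0)=\Phi'(0)=0$. Let $z\in\cE$ with $\partial_tz\in L^2(0,T;H^1(\Omega)')+L^{4/3}(\Omega_T)$. Then $y$ and $z$ are continuous on $[0,T]$ with values in $L^2$, and
\[
\ddt\int_{\cO}\omega\,\Phi(y)=\langle\partial_ty,\omega\,\Phi'(y)\rangle,\qquad \ddt\|z\|^2=2\langle\partial_tz,z\rangle\qquad\mbox{in }L^1(0,T).
\]
Both identities follow by mollification in time; for the second see \cite[Ch.~II, Theorem 1.8]{CV}.

\medskip\noindent
\textbf{(D) Schaefer's theorem} \cite[\S9.2.2]{Evans}. Let $\cS$ be a continuous map of a Banach space into itself that takes bounded sets to relatively compact sets. If the set of all $\zeta$ such that $\zeta=\theta\,\cS(\zeta)$ for some $\theta\in[0,1]$ is bounded, then $\cS$ has a fixed point.

\medskip\noindent
\textbf{(E) The Stokes semigroup} \cite{Giga,FS}. Let $\partial\Omega\in C^2$ and $1<p<\infty$. The Helmholtz projection $P$ is bounded on $L^p(\Omega)$. The Stokes operator $A=-\nu P\Delta_x$, with domain $W^{2,p}(\Omega)\cap W^{1,p}_0(\Omega)\cap PL^p(\Omega)$, gives rise to an analytic semigroup ${\rm e}^{-tA}$ on $PL^p(\Omega)$, consistently in $p$. Thus
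\[
\|{\rm e}^{-tA}Pv\|_{L^p(\Omega)}+t\,\|{\rm e}^{-tA}Pv\|_{W^{2,p}(\Omega)}\le C\|v\|_{L^p(\Omega)},\qquad 0<t\le T .
\]
For $p>2$, the Gagliardo--Nirenberg inequality $\|\eta\|_{W^{1,\infty}}\le C\|\eta\|_{L^p}^{1/2-1/p}\|\eta\|_{W^{2,p}}^{1/2+1/p}$ turns this into
\begin{equation}\label{semi}
\|{\rm e}^{-tA}Pv\|_{W^{1,\infty}(\Omega)}\le C\,t^{-\frac12-\frac1p}\,\|v\|_{L^p(\Omega)},\qquad0<t\le T .
\end{equation}
We need (E) only for one of the regularity assertions, and not for existence.

\section{The Oldroyd-B model}\label{sec:OB}

The first lemma gives uniqueness for a prescribed velocity.

\begin{lemma}\label{lem:uniq}
Let $u\in\cU$ and $z\in\cE$ satisfy $\cL_uz=g$, $z(0)=0$, where $|g|\le C a_u|z|$ a.e. Then $z=0$. In particular, for given $u\in\cU$, \eqref{wS} has at most one solution in $\cE$.
\end{lemma}

\begin{proof}
By (C) we may test with $z$. The convective term vanishes since $u(t)\in V$, and \eqref{Lad} gives
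\[
\frac12\ddt\|z\|^2+\eps\|\nabla_xz\|^2\le C\|a_u\|\,\|z\|\,\|z\|_{H^1(\Omega)}\le\eps\|z\|_{H^1(\Omega)}^2+C\|a_u\|^2\|z\|^2 .
\]
Now use \eqref{a} and Gr\"onwall's lemma.
\end{proof}

The second lemma bounds the work done by the polymers on the fluid, whatever the velocity.

\begin{lemma}\label{lem:work}
Let $u\in\cU$, and let $\sigma\in\cE$ solve \eqref{wS}, with $\sigma=\sigma^{\rm T}\ge0$. Then, for a.e.\ $t\in(0,T)$,
\[
-\int_0^t\!\!\int_\Omega\sigma:\nabla_xu\le K:=\frac12\int_\Omega\tr\sigma_0+2\kappa|\Omega|T .
\]
\end{lemma}

\begin{proof}
Take the trace of \eqref{wS} and use test functions independent of $x$. This gives
\[
\int_\Omega\tr\sigma(t)+2\kappa\int_0^t\!\!\int_\Omega\tr\sigma=\int_\Omega\tr\sigma_0+4\kappa|\Omega|t+2\int_0^t\!\!\int_\Omega\sigma:\nabla_xu ,
\]
and the left-hand side is nonnegative.
\end{proof}

For smoother data, every weak solution of (Q) has the regularity asserted in \cite{BS18}.

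\begin{theorem}\label{thm:reg}
Let $\partial\Omega\in C^2$, $u_0\in V$, $\sigma_0\in H^1(\Omega)$ and $f\in L^2(\Omega_T)\cap L^{\mathfrak r}(0,T;L^{\mathfrak s}(\Omega))$, where $\mathfrak r\in(1,\frac43]$ and $\mathfrak s\in(2,4)$. If $(u,\sigma)\in\cU\times\cE$ solves \eqref{wNS}, with $\zeta=\sigma$, and \eqref{wS}, then
\begin{subequations}\label{reg}
\begin{align}
u&\in L^\infty(0,T;V)\cap L^2(0,T;H^2(\Omega))\cap L^{\mathfrak r}(0,T;W^{1,\infty}(\Omega))\cap H^1(0,T;H),\label{regu}\\
\sigma&\in C([0,T];H^1(\Omega))\cap L^2(0,T;H^2(\Omega))\cap H^1(0,T;L^2(\Omega)).\label{regs}
\end{align}
\end{subequations}
\end{theorem}

\begin{proof}
As $\nabla_x\cdot\sigma\in L^2(\Omega_T)$, (A) gives \eqref{ustrong}. Hence $\nabla_xu$ and $\sigma$ both lie in $\cE\subset L^4(\Omega_T)$, and $g:=G(u,\sigma)\in L^2(\Omega_T)$.

Keep $g$ fixed, and let $z_j$ be the Galerkin approximation of the linear problem $\cL_uz=g$, $z(0)=\sigma_0$, in the span of the first $j$ eigenfunctions of the Neumann Laplacian. Then $\|z_j(0)\|_{H^1}\le\|\sigma_0\|_{H^1}$ and $\|z_j\|_{H^2}\le C(\|z_j\|+\|\Delta_xz_j\|)$. Testing with $z_j-\Delta_xz_j$ and applying \eqref{Lad} to $\nabla_xz_j$, we find
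\[
\frac12\ddt\|z_j\|_{H^1}^2+\eps\|\Delta_xz_j\|^2\le C\Big(\|g\|+\|u\|_{L^4}\|z_j\|_{H^1}^{1/2}\|z_j\|_{H^2}^{1/2}\Big)\|z_j\|_{H^2}.
\]
By Young's inequality, for some $\alpha>0$,
\[
\ddt\|z_j\|_{H^1}^2+\alpha\|z_j\|_{H^2}^2\le C\|g\|^2+C\big(1+\|u\|_{L^4}^4\big)\|z_j\|_{H^1}^2 .
\]
So $(z_j)$ is bounded in $L^\infty(0,T;H^1(\Omega))\cap L^2(0,T;H^2(\Omega))$. A weak limit point solves the linear problem, and equals $\sigma$ by Lemma \ref{lem:uniq}. Thus $\nabla_x\sigma\in\cE\subset L^4(\Omega_T)$, and
\[
\partial_t\sigma=\eps\Delta_x\sigma-(u\cdot\nabla_x)\sigma+g\in L^2(\Omega_T).
\]
This proves \eqref{regs}, because $L^2(0,T;H^2)\cap H^1(0,T;L^2)\subset C([0,T];H^1)$.

As $H^1(\Omega)\subset L^p(\Omega)$ for all finite $p$, we now have $u\in L^\infty(0,T;L^p(\Omega))$ and $\nabla_xu,\nabla_x\sigma\in L^2(0,T;L^p(\Omega))$ for all such $p$. Therefore
\[
F:=f+k\nabla_x\cdot\sigma-(u\cdot\nabla_x)u\in L^{\mathfrak r}(0,T;L^{\mathfrak s}(\Omega)).
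\]
By \eqref{ustrong}, $\partial_tu+Au=PF$ in $L^2(0,T;H)$. Duhamel's formula and \eqref{semi}, with $p=8$ and $p=\mathfrak s$, give
\[
\|u(t)\|_{W^{1,\infty}(\Omega)}\le C\,t^{-\frac58}\|u_0\|_{L^8(\Omega)}+C\int_0^t(t-t')^{-\frac12-\frac1{\mathfrak s}}\,\|F(t')\|_{L^{\mathfrak s}(\Omega)}\dd t' .
\]
The first term is in $L^{\mathfrak r}(0,T)$ since $\frac58\mathfrak r<1$. So is the second, since its kernel is integrable for $\mathfrak s>2$. This proves \eqref{regu}.
\end{proof}

\section{The Fokker--Planck equation}\label{sec:FP}

Throughout this section $u\in\cU$ is given, $a:=a_u$ and $c:=\min(\eps,\kappa)$.

\subsection{A problem with bounded drift, $({\rm FP}_L)$}

For $L\ge1$, let $\pi_L$ be the nearest-point projection of $D$ onto $\{|q|\le L\}$. It is $1$-Lipschitz and $|\pi_L(q)|\le|q|$. Set
\[
b_L=(b_L^x,b_L^q):=\mathbf 1_{\{a\le L\}}\,\big(u,\,(\nabla_xu-\kappa I)\pi_L(q)\big).
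\]
Then $b_L$ is bounded and Lipschitz in $q$, and $b_L\to b$ a.e.\ as $L\to\infty$. With $C$ depending only on $\kappa$,
\begin{equation}\label{bL}
|b_L^x|^2\le a,\qquad |b_L|\le Ca\jq,\qquad|\nabla_q\cdot b_L^q|\le Ca .
\end{equation}

\noindent
{\boldmath$({\rm FP}_L)$}: Find $\psi_L\in\cW$ such that $\psi_L(0)=\psi_0$ and, for a.e.\ $t$,
\begin{equation}\label{FPL}
\langle\partial_t\psi_L,\phi\rangle+\int_{\cO}(\Lambda\nabla\psi_L-b_L\psi_L)\cdot\nabla\phi=0\qquad\forall\phi\in H^1(\cO).
\end{equation}

\begin{lemma}
Problem $({\rm FP}_L)$ has a unique solution, and $\psi_L\ge0$.
\end{lemma}

\begin{proof}
As $b_L$ is bounded, (B) applies. Testing with $y:=\min(\psi_L,0)$ and using (C), we get
\[
\frac12\ddt\|y\|_0^2+c\|\nabla y\|_0^2\le\|b_L\|_{L^\infty}\|y\|_0\|\nabla y\|_0 .
\]
Since $y(0)=0$, Young's inequality and Gr\"onwall's lemma give $y=0$.
\end{proof}

\subsection{Bounds independent of $L$}

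The following estimate is the main step of the paper.

\begin{lemma}\label{lem:key}
For each $m\ge0$ there is a constant $C=C(m,\eps,\kappa,\Omega)$ such that
\begin{equation}\label{key}
N_m(\psi_L)\le C\,\|\psi_0\|_m\exp\big(C\|a\|_{L^2(\Omega_T)}^2\big).
\end{equation}
\end{lemma}

\begin{proof}
For $R>1$ let $\omega:=\min(\jq,R)^{2m}$. This weight is bounded and Lipschitz, and
\begin{equation}\label{omega}
\jq\,|\nabla_q\omega|\le2m\,\omega .
\end{equation}
Put $E:=\int_{\cO}\omega\psi_L^2$ and $Y:=\int_{\cO}\omega(\psi_L^2+|\nabla\psi_L|^2)$. Choosing $\phi=\omega\psi_L$ in \eqref{FPL} and using (C), we have
\[
\frac12E'+c\int_{\cO}\omega|\nabla\psi_L|^2\le\int_{\cO}\psi_L\big(\omega\,b_L^x\cdot\nabla_x\psi_L-\kappa\nabla_q\omega\cdot\nabla_q\psi_L\big)+\int_{\cO}\psi_L\,b_L^q\cdot\nabla_q(\omega\psi_L)=:T_1+T_2 .
\]
We use \eqref{bL}, \eqref{omega} and $a\ge1$. Young's inequality for $T_1$, and an integration by parts in $q$ for $T_2$, give
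\begin{align*}
T_1&\le\frac c2\int_{\cO}\omega|\nabla\psi_L|^2+C\int_{\cO}a\,\omega\psi_L^2,\\
T_2&=\frac12\int_{\cO}\psi_L^2\,\big(b_L^q\cdot\nabla_q\omega-\omega\,\nabla_q\cdot b_L^q\big)\le C\int_{\cO}a\,\omega\psi_L^2 .
\end{align*}
The integration by parts is legitimate because, for a.e.\ $(x,t)$, we have $\psi_L^2\in W^{1,1}(D)$ and $\omega b_L^q\in W^{1,\infty}(D)$.

Now $a$ does not depend on $q$, and $\omega$ does not depend on $x$. We may therefore apply \eqref{Lad} for each fixed $q$, and then the Cauchy--Schwarz inequality in $q$:
\begin{align*}
E'+cY\le C\int_{\cO}a\,\omega\psi_L^2&\le C\|a\|\int_D\omega\,\|\psi_L\|_{L^4(\Omega)}^2\dd q\\
&\le C\|a\|\,E^{1/2}Y^{1/2}\le\frac c2Y+C\|a\|^2E .
\end{align*}
The constants do not depend on $L$ or $R$. Apply Gr\"onwall's lemma, and let $R\to\infty$ by monotone convergence.
\end{proof}

By \eqref{key}, \eqref{mom} and \eqref{bL}, for every $r\ge0$,
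\[
\jq^r\psi_L\in L^\infty(0,T;L^1(\cO)),\qquad \jq^r(\Lambda\nabla\psi_L-b_L\psi_L)\in L^1(\cO_T).
\]
Let $\varphi\in\cT$, and let $\chi\in C_0^\infty(D)$ equal $1$ near the origin. Take $\phi=\chi(q/R)\varphi$ in \eqref{FPL}, integrate by parts in time and let $R\to\infty$. Dominated convergence yields
\begin{equation}\label{wFPL}
\int_{\cO_T}\big[-\psi_L\,\partial_t\varphi+(\Lambda\nabla\psi_L-b_L\psi_L)\cdot\nabla\varphi\big]=\int_{\cO}\psi_0\,\varphi(0)\qquad\forall\varphi\in\cT .
\end{equation}
In particular, taking $\varphi=\varphi(t)$, we see that $\int_{\cO}\psi_L(t)=\int_{\cO}\psi_0$ for a.e.\ $t$.

The next lemma is needed only to show that the solution has finite Fisher information.

\begin{lemma}\label{lem:fisher}
There is a constant $C$, independent of $L$ and of $\delta\in(0,1]$, such that
\begin{equation}\label{fisher}
\int_{\cO_T}\frac{|\nabla\psi_L|^2}{\psi_L+\delta}\le C .
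\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi(s):=\int_0^s\log(1+y/\delta)\dd y$ for $s\ge0$, and $\Phi(s):=0$ for $s<0$. Choosing $\phi=\Phi'(\psi_L)$ in \eqref{FPL} and using (C), we get
\[
c\int_0^t\!\!\int_{\cO}\frac{|\nabla\psi_L|^2}{\psi_L+\delta}\le\int_{\cO}\big[\Phi(\psi_0)-\Phi(\psi_L(t))\big]+\int_{\cO_T}|b_L|\,|\nabla\psi_L| .
\]
The last integral is at most $C\|a\|_{L^2(\Omega_T)}N_3(\psi_L)$, by \eqref{bL} and \eqref{mom}. Since mass is conserved, for a.e.\ $t$ the first integral on the right is unchanged if $\Phi(s)$ is replaced by
\[
\Phi(s)+s\log\delta=\int_0^s\log(y+\delta)\dd y\in\big[-2\sqrt s,\ \tfrac12s^2\big],\qquad s\ge0 .
\]
Here we used $-y^{-1/2}\le\log(y+\delta)\le y$. That integral is therefore at most
\[
\frac12\|\psi_0\|_0^2+2\int_{\cO}\sqrt{\psi_L(t)}\le\frac12\|\psi_0\|_0^2+\int_{\cO}\big(\jq^4\psi_L(t)+\jq^{-4}\big),
\]
which is bounded by \eqref{mom} and \eqref{key}. Let $t\uparrow T$.
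\end{proof}

\subsection{The limit $L\to\infty$}

\begin{theorem}\label{thm:FP}
Let $u\in\cU$, and let $\psi_0$ be as in \eqref{data}. Then \eqref{wFP} has a solution $\psi=M\hpsi$ that obeys the bound \eqref{key} for every $m\ge0$ and satisfies
\begin{subequations}\label{props}
\begin{gather}
|q|^r\psi\in L^\infty(0,T;L^1(\cO))\qquad\forall r\ge0,\label{p1}\\
\psi\ge0\ \mbox{ a.e.\ in }\cO_T,\qquad\rho(\psi)=1\ \mbox{ a.e.\ in }\Omega_T,\label{p2}\\
M\cF(\hpsi)\in L^\infty(0,T;L^1(\cO)),\qquad \int_{\cO_T}M\Big(\hpsi+\big|\nabla\hpsi^{1/2}\big|^2\Big)<\infty,\label{p3}
\end{gather}
\end{subequations}
where $\cF(s):=s(\log s-1)+1$ and $\cF(0):=1$. Moreover, $\sigma(\psi)$ is symmetric and positive semidefinite, and is the unique solution of \eqref{wS} in $\cE$. It remains bounded in $\cE$ when $u$ ranges over a bounded subset of $\cU$.
\end{theorem}

\begin{proof}
\emph{Step 1: the equation.} By \eqref{key}, along a sequence $L\to\infty$ the functions $\psi_L$ converge weakly in $L^2(0,T;H^1(\cO))$ to some $\psi\ge0$. By \eqref{key} again, for every $m$,
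\[
\jq^m\psi_L\to\jq^m\psi\ \mbox{ weakly* in }L^\infty(0,T;L^2(\cO)),\qquad
\jq^m\nabla\psi_L\to\jq^m\nabla\psi\ \mbox{ weakly in }L^2(\cO_T).
\]
So $\psi$ inherits \eqref{key}, and \eqref{p1} follows from \eqref{mom}. Given $\varphi\in\cT$ with growth exponent $r$, take $m=r+3$. Then $\jq^{-m}\partial_t\varphi\in L^1(0,T;L^2(\cO))$ and $\jq^{-m}\nabla\varphi\in L^2(\cO_T)$. Also
\[
\jq^{-m}\,b_L\cdot\nabla\varphi\to\jq^{-m}\,b\cdot\nabla\varphi\qquad\mbox{strongly in }L^2(\cO_T),
\]
by dominated convergence with majorant $Ca\jq^{-2}$. Hence \eqref{wFPL} passes to the limit and gives \eqref{wFP}.

\smallskip
\emph{Step 2: the closure.} By \eqref{momE}, \eqref{key} and \eqref{a}, $\rho:=\rho(\psi)$ and $\sigma:=\sigma(\psi)$ lie in $\cE$, with bounds that are uniform for $u$ in bounded subsets of $\cU$. As $\psi\ge0$, we have $\sigma=\sigma^{\rm T}\ge0$. Smooth test functions in \eqref{wFP} that do not depend on $q$ give $\cL_u\rho=0$, $\rho(0)=1$, after an integration by parts in the convective term. Lemma \ref{lem:uniq}, applied to $\rho-1$, proves \eqref{p2}.

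Next take $\varphi=\xi:qq^{\rm T}\in\cT$, where $\xi\in C^\infty(\overline{\Omega_T})$ is a matrix field with $\xi(T)=0$. Then $\nabla_q\varphi=(\xi+\xi^{\rm T})q$ and $\Delta_q\varphi=2\tr\xi$. For a.e.\ $(x,t)$ we have $\jq\psi\in W^{1,1}(D)$, so we may integrate by parts in $q$:
\begin{align*}
\int_D\big[\kappa\nabla_q\psi-\psi\,(\nabla_xu-\kappa I)q\big]\cdot\nabla_q\varphi\dd q
&=\big[-2\kappa\rho I-(\nabla_xu)\sigma-\sigma(\nabla_xu)^{\rm T}+2\kappa\sigma\big]:\xi\\
&=-G(u,\sigma):\xi .
\end{align*}
In the other terms of \eqref{wFP}, integration over $D$ simply replaces $\psi$ by $\sigma$ and $\varphi$ by $\xi$. Thus $\sigma$ solves \eqref{wS}. It is the only solution by Lemma \ref{lem:uniq}.

\smallskip
\emph{Step 3: entropy and Fisher information.} The first part of \eqref{p3} follows from \eqref{key}, \eqref{p1} and the pointwise bound
\[
0\le M\cF(\hpsi)=\psi\log\psi+\big(\tfrac12|q|^2+\log2\pi-1\big)\psi+M\le\psi^2+\jq^2\psi+M .
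\]
On the nonnegative functions in $L^2(0,T;H^1(\cO))$, the functional in \eqref{fisher} is convex and, by Fatou's lemma, lower semicontinuous. It is therefore weakly lower semicontinuous, and \eqref{fisher} holds for $\psi$. This says that $\nabla(\psi+\delta)^{1/2}$ is bounded in $L^2(\cO_T)$. Letting $\delta\to0$ gives $\nabla\psi^{1/2}\in L^2(\cO_T)$. The second part of \eqref{p3} now follows from \eqref{p1} and
\[
M^{1/2}\nabla_x\hpsi^{1/2}=\nabla_x\psi^{1/2},\qquad M^{1/2}\nabla_q\hpsi^{1/2}=\nabla_q\psi^{1/2}+\tfrac12q\,\psi^{1/2}.\qedhere
\]
\end{proof}

\section{The Hookean dumbbell model}\label{sec:HD}

We first solve (P) and (Q) under the standing assumptions alone.

\begin{theorem}\label{thm:ex}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain and assume \eqref{data}. Then there exist $u\in\cU$ and $\psi$, with $N_m(\psi)<\infty$ for all $m\ge0$, that satisfy \eqref{wNS} with $\zeta=\sigma(\psi)$, \eqref{wFP} and \eqref{props}. Moreover, $\sigma(\psi)$ belongs to $\cE$ and solves \eqref{wS}.
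\end{theorem}

\begin{proof}
For a matrix field $\zeta\in L^2(\Omega_T)$, let $u\in\cU$ be the solution of \eqref{wNS}, and let $\cS(\zeta)\in\cE$ be the solution of \eqref{wS} for this $u$. By (A) and Theorem \ref{thm:FP}, $\cS$ is a well-defined map of $L^2(\Omega_T)$ into itself, and its values are symmetric and positive semidefinite. We check the hypotheses of (D).

\smallskip
\emph{Compactness.} Let $(\zeta_n)$ be bounded in $L^2(\Omega_T)$. Then the velocities $u_n$ are bounded in $\cU$, and so the stresses $\sigma_n:=\cS(\zeta_n)$ are bounded in $\cE$. Hence $(u_n\cdot\nabla_x)\sigma_n$ and $G(u_n,\sigma_n)$ are bounded in $L^{4/3}(\Omega_T)$, and \eqref{wS} bounds $\partial_t\sigma_n$ in $L^{4/3}(0,T;H^1(\Omega)')$. By the Aubin--Lions lemma, $(\sigma_n)$ is relatively compact in $L^2(\Omega_T)$.

\smallskip
\emph{Continuity.} Suppose in addition that $\zeta_n\to\zeta$. By (A), $u_n\to u$ in $\cU$, so $u_n\to u$ in $L^4(\Omega_T)$ and $\nabla_xu_n\to\nabla_xu$ in $L^2(\Omega_T)$. Let $\sigma$ be the limit in $L^2(\Omega_T)$ of a subsequence of $(\sigma_n)$. Then $\sigma\in\cE$, and this subsequence also converges weakly in $L^4(\Omega_T)$ and in $L^2(0,T;H^1(\Omega))$. Each nonlinear term in \eqref{wS} is the product of a strongly and a weakly convergent factor, so $\sigma$ solves \eqref{wS} for $u$. By uniqueness, $\sigma=\cS(\zeta)$. Hence the whole sequence converges to $\cS(\zeta)$.

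\smallskip
\emph{A priori bound.} Let $\zeta=\theta\,\cS(\zeta)$ with $\theta\in[0,1]$. By Lemma \ref{lem:work}, the last term of \eqref{energy}, including its sign, is at most $\theta kK\le kK$. Therefore, for a.e.\ $t$,
\[
\|u(t)\|^2+\nu\int_0^t\|\nabla_xu\|^2\le\|u_0\|^2+C\|f\|_{L^2(0,T;H^{-1}(\Omega))}^2+2kK .
\]
So $u$ is bounded in $\cU$ in terms of the data. By Theorem \ref{thm:FP}, $\cS(\zeta)$, and with it $\zeta$, is bounded in $L^2(\Omega_T)$ in terms of the data.

\smallskip
Thus $\cS$ has a fixed point $\zeta$. Let $u$ be the corresponding velocity, and let $\psi$ be the density given by Theorem \ref{thm:FP} for this $u$. Then $\sigma(\psi)=\cS(\zeta)=\zeta$, and all the assertions follow.
\end{proof}

We can now deduce \cite[Theorem 5.1]{BS18}. In its statement, $L^p_M(\cO)$ and $H^1_M(\cO)$ are the Lebesgue and Sobolev spaces for the measure $M\dd q\dd x$. The hypothesis on $\sigma_0$ in \cite{BS18} is that it lies in the $H^1(\Omega)$ closure of the smooth fields with zero normal derivative; we use only $\sigma_0\in H^1(\Omega)$.

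\begin{theorem}[Barrett and S\"uli]\label{thm:BS}
Let $\Omega\subset\R^2$ be a bounded domain with $\partial\Omega\in C^{2,\mu}$, $\mu\in(0,1)$. Let $u_0\in V$ and $f\in L^2(0,T;L^2(\Omega))\cap L^{\mathfrak r}(0,T;L^{\mathfrak s}(\Omega))$, where $\mathfrak r\in(1,\frac43]$ and $\mathfrak s\in(2,4)$. Suppose that
\[
\hpsi_0\in L^2_M(\cO),\qquad\hpsi_0\ge0,\qquad\rho(M\hpsi_0)=1,\qquad\sigma_0:=\sigma(M\hpsi_0)\in H^1(\Omega).
\]
Then there exist $u$, $\sigma=\sigma^{\rm T}$ and $\hpsi$ with the following properties.
\begin{enumerate}
\item[\rm(i)] The pair $(u,\sigma)$ has the regularity \eqref{reg} and solves the Oldroyd-B model, that is, \eqref{wNS} with $\zeta=\sigma$, and \eqref{wS}.
\item[\rm(ii)] We have $\hpsi\ge0$ and $\int_DM\hpsi\dd q=1$ a.e., and, for all $r\ge0$,
\[
|q|^r\hpsi,\ \cF(\hpsi)\in L^\infty(0,T;L^1_M(\cO)),\qquad\hpsi^{1/2}\in L^2(0,T;H^1_M(\cO)).
\]
\item[\rm(iii)] For $s>3$ and all $\varphi\in W^{1,1}(0,T;H^s(\cO))$ with $\varphi(T)=0$,
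\begin{multline*}
\int_{\cO_T}M\Big[-\hpsi\,\partial_t\varphi+\big(\eps\nabla_x\hpsi-u\hpsi\big)\cdot\nabla_x\varphi+\Big(\frac1{4\lambda}\nabla_q\hpsi-(\nabla_xu)q\,\hpsi\Big)\cdot\nabla_q\varphi\Big]\\
=\int_{\cO}M\hpsi_0\,\varphi(0).
\end{multline*}
\item[\rm(iv)] We have $\sigma=\sigma(M\hpsi)$. Thus $(u,\hpsi)$ is a global weak solution of {\rm (P)}, and $(u,\sigma(M\hpsi))$ solves {\rm (Q)}.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $\psi_0:=M\hpsi_0$ satisfies \eqref{data}, because
\[
\|\psi_0\|_m^2\le\sup_D\big(\jq^{2m}M\big)\,\|\hpsi_0\|_{L^2_M(\cO)}^2<\infty .
\]
Take $(u,\psi)$ from Theorem \ref{thm:ex}, and put $\hpsi:=\psi/M$ and $\sigma:=\sigma(\psi)$. Theorem \ref{thm:reg} gives (i), and (ii) is \eqref{props}. Since $\cO\subset\R^4$, we have $H^s(\cO)\hookrightarrow W^{1,\infty}(\cO)$ for $s>3$. The test functions in (iii) therefore belong to $\cT$, and (iii) is \eqref{wFP} written in terms of $\hpsi$. Finally, (iv) holds by construction.
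\end{proof}

\section{Concluding remarks: the choice of weight and the dimension}\label{sec:rem}

The hypothesis $\hpsi_0\in L^2_M(\cO)$ suggests using the weight $1/M$ in Lemma \ref{lem:key}. That weight violates \eqref{omega}, and the corresponding norm need not stay finite. To see this, consider the spatially homogeneous version of \eqref{FP}, with $\nabla_xu=\diag(\kappa,-\kappa)$ and $\psi_0=M$. Its solution is a Gaussian whose variance in $q_1$ is $1+2\kappa t$, so $\int_D\psi^2/M=\infty$ for $t\ge2\lambda$. Polynomial weights ask for less decay, and that decay is propagated. It supplies the moments of order greater than two whose absence is identified in \cite[Section 6]{BS18} as the obstacle to a direct proof.

The closure is not tied to the particular solution found above. Let $(u,\sigma)\in\cU\times\cE$ be any weak solution of (Q) with $\sigma_0=\sigma(\psi_0)$ and data as in \eqref{data}. Theorem \ref{thm:FP} provides a density $\psi$ with $\sigma(\psi)=\sigma$, and $(u,\psi)$ then solves (P).

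The method has two limitations. First, it requires $\psi_0$ to be square-integrable with polynomial weights. Theorem \ref{thm:ex} thus assumes less than Theorem \ref{thm:BS}, but we make no claim for the finite-entropy densities of \cite{DS} that fall outside \eqref{data}. Second, it depends on \eqref{Lad}, which fails in three dimensions. The construction of three-dimensional subsolutions in \cite[Section 6]{BS18} is separate from the theorem proved here and is not addressed.

\end{document}
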